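\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\ee{\varepsilon}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\one{{\bf 1}}

\begin{document}

\title{On the zero-noise limit at two-fold singularities in three or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a piecewise-smooth system of three or more dimensions, an open set of orbits can slide into a two-fold singularity, beyond which their evolution is not unique. This paper determines whether small white noise removes the ambiguity. At a visible-invisible two-fold it does: sample paths leave along the visible tangent trajectory. At a Teixeira singularity they leave along a random spiral, whose phase has a distribution that rotates with the logarithm of the noise amplitude. For an open, dense, full-measure set of parameters this distribution is not uniform, so the zero-noise limit does not exist. In three dimensions this remains true when the initial point has a smooth density. In higher dimensions such a density generically restores convergence and makes the phase exactly uniform.
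\end{abstract}

\section{Introduction}

When a vector field jumps across a hypersurface, orbits may cross the hypersurface or be caught on it and slide \cite{Fi88}. Sliding orbits can reach a {\em two-fold}, a point where the vector fields on both sides are tangent to the hypersurface. Two-folds are generic in three or more dimensions \cite{Te90,JeCo09,CoJe13}. Some have a {\em funnel}, an open set of sliding orbits that arrive in finite time, and each of these orbits has uncountably many continuations. There are two kinds of funnel. At a visible-invisible two-fold one tangent trajectory curves away from the hypersurface. At a {\em Teixeira singularity} both curve towards it. The second kind underlies the non-deterministic chaos of Colombo and Jeffrey \cite{CoJe11}.

Simpson \cite{Si14} proposed to resolve the ambiguity by perturbing the system and letting the perturbation vanish. For a planar two-fold with noise of amplitude $\ee$, he found by formal asymptotics that the outcome is decided in a region of size $\ee^{4/3}\times\ee^{2/3}$ and has a limiting probability. He left open the generic two-folds of higher dimensions. Simpson and Jeffrey \cite{SiJe16} then simulated noisy passage through a Teixeira singularity. Sample paths left along a circle of spiralling solutions, and the phase of the subsequent oscillation was highly random, in one example apparently uniform. For the visible-invisible case, Kristiansen and Hogan \cite{KrHo19} proved that a smoothing of the piecewise-linear normal form selects the visible tangent trajectory.

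Here the problem for noise is treated for both kinds of funnel, in every dimension $n\ge3$, with arbitrary nonlinear terms and arbitrary smooth non-degenerate noise. There are three main conclusions.
\begin{enumerate}
\item At a visible-invisible two-fold the zero-noise limit exists and is deterministic. At a Teixeira singularity the phase of the outgoing spiral is asymptotically distributed as
\[
\Psi+\frac{2\log(\sigma\ee)}{3\log\lambda}\pmod 1 .
\]
Here $\lambda>1$ is the growth factor per revolution and $\sigma$ is the strength of the noise across the hypersurface. The law $\nu$ of $\Psi$ depends on only three parameters of the two-fold (Theorem \ref{th:limit}).
\item For generic parameters $\nu$ is not uniform. Hence there is no zero-noise limit, and the limit points form a circle (Theorem \ref{th:nolimit}).
\item A uniform phase is recovered by averaging over $\log\ee$. It is also generically recovered by averaging over initial points if $n\ge4$, but not if $n=3$ (Corollary \ref{co:average}).
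\end{enumerate}

Selection by noise is well understood in one dimension \cite{BaBa82}. In general, limit points are Filippov solutions \cite{BuOu09}, and selection theorems are available near attracting or repelling hyperplanes \cite{PiPr18,KuPi20}. Failure of selection has been proved for H\"older vector fields built from an infinite hierarchy of mixing flows \cite{CoCr23,GaGi26}. The failure found here needs only two smooth vector fields and survives their perturbation. Periodicity in $\log\ee$ has precedents. Drivas and Mailybaev \cite{DrMa21} obtained convergence along geometric sequences for deterministic cut-offs of homogeneous singularities, and it occurs in noisy escape across a periodic orbit \cite{BeGe14}. Scale invariance alone, however, cannot decide whether the limit exists, because the rotating distribution could be uniform. The main difficulty is to exclude this without a formula for $\nu$. We show that a Fourier coefficient of $\nu$ is analytic in a parameter, and evaluate it in a degenerate limit.

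Section \ref{sec:TWOFOLD} introduces the equations, and \S\ref{sec:VIABLE} finds the solutions that can survive noise. The theorems are stated and proved in \S\ref{sec:NOISE}, and \S\ref{sec:CONC} contains conclusions. Three lemmas are proved in the appendices. Throughout, $C$ and $\kappa$ denote large and small positive constants that may change from line to line, and $\T=\R/\mathbb{Z}$.

\section{Two-folds with a funnel}
\label{sec:TWOFOLD}

Let $x:\R^n\to\R$ be smooth with regular value $0$, let $\Sigma=\{x=0\}$, and consider
\begin{equation}
\dot X=f(X)=\begin{cases}f^+(X),&x(X)>0,\\ f^-(X),&x(X)\le0.\end{cases}
\label{eq:ode}
\end{equation}
The fields $f^\pm$ are smooth and bounded, and all derivatives of $f^\pm$ and $x$ are bounded. We write $f^\pm g$ for the derivative of a function $g$ along $f^\pm$, and put
\[
y=-f^+x,\qquad z=f^-x .
\]
The surface $\Sigma$ attracts where $y,z>0$, repels where $y,z<0$, and is crossed where $yz<0$. Sliding is governed by $f^{\rm s}/(y+z)$, where $f^{\rm s}=zf^++yf^-$.

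A two-fold is a point $P$ with $x=y=z=0$. There $f^{\rm s}$ vanishes, and its linearisation in $(y,z)$ is
\[
M=\begin{bmatrix}b&a\\ d&c\end{bmatrix}
=\begin{bmatrix}f^-y&f^+y\\ f^-z&f^+z\end{bmatrix}(P).
\]
We say that $P$ {\em has a funnel} if $ad\ne0$, the eigenvalues of $M$ are negative and distinct, and the weak one has an eigenvector $(1-m,m)$ with $0<m<1$. Among generic two-folds, these are the ones that receive an open set of sliding orbits. After multiplying $x$ by a positive constant, the eigenvalues are $-1$ and $-\mu<-1$, and
\begin{equation}
a=\tfrac{1-m}{m}\alpha,\quad b=-1-\alpha,\quad c=-1-\beta,\quad d=\tfrac{m}{1-m}\beta,\quad \mu=1+\alpha+\beta,
\label{eq:param}
\end{equation}
with $\alpha+\beta>0$. The two-fold is visible-invisible if $\alpha\beta<0$ and is a Teixeira singularity if $\alpha,\beta>0$. The usual normal form \cite{JeCo09} also arranges $a=d$ by rescaling the two sides separately. That would alter the noise, so we keep three parameters.

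Since $M$ is invertible, the two-folds near $P$ form a manifold $\cT$ of dimension $n-3$. We say that $X_0$ {\em flows into $P$} at time $t_P$ if its orbit, possibly after one arc off $\Sigma$, slides in the attracting region and reaches $P$ at time $t_P$ along the weak direction. Up to time $t_P$ this is the only Filippov solution from $X_0$ \cite[\S10]{Fi88}.

\subsection{The normal form}

Define functions $u,v$ on $\R^n$ by
\[
y=au+bv,\qquad z=cu+dv,
\]
and let $\xi=(x,u,v)$. Up to terms $O(|X-P|)$ in $\dot u$ and $\dot v$, (\ref{eq:ode}) gives the {\em normal form}
\begin{equation}
\dot\xi=\begin{cases}(-y,1,0),&x>0,\\ (z,0,1),&x\le0.\end{cases}
\label{eq:nf}
\end{equation}
It is invariant under $\Lambda_R(x,u,v)=(R^2x,Ru,Rv)$, with time multiplied by $R$. Put
\[
s=u+v,\quad w=(1-m)u-mv,\quad A=1+\tfrac\alpha m,\quad B=1+\tfrac\beta{1-m},\quad
\eta=x-sw+\tfrac{A-B}2w^2 .
\]
Then
\begin{equation}
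y=-(1-m)s+Aw,\qquad z=-ms-Bw,
\label{eq:yz}
\end{equation}
and every Filippov solution of (\ref{eq:nf}) satisfies
\begin{equation}
\dot s=1,\qquad \dot\eta=-(\mu+1)w .
\label{eq:eta}
\end{equation}
The weak direction is $x=w=0$.

\subsection{The phase at a Teixeira singularity}

Let $\alpha,\beta>0$. The following geometry is that of \cite{JeCo09,SiJe16}, in the present coordinates. With $x_\pm=\max(\pm x,0)$, both halves of (\ref{eq:nf}) conserve
\[
G=-cx_+-bx_--\tfrac12\left(acu^2+2bcuv+bdv^2\right).
\]
The bracket equals $ac(u-r_1v)(u-r_2v)$ with $0<r_1<r_2$. Put
\[
\lambda=\frac{r_2}{r_1},\qquad k_+=\frac{cr_1}{b},\qquad k_-=\frac{b}{cr_2},
\]
so that $k_+k_-=1/\lambda$, $k_++1/k_-=-2c/a$ and $k_-+1/k_+=-2b/d$. The cone $\{G=0,\,s>0\}$ meets $\Sigma$ in two rays. On the first, $y<0$ and $z=k_+|y|$, and orbits cross upwards. On the second, $z<0$ and $y=k_-|z|$, and orbits cross downwards.

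An arc in $x>0$ maps $(y,z)$ to $(-y,z-2cy/a)$, and similarly for $x<0$. Let
\begin{equation}
\ell_+=-y-k_-z,\qquad \ell_-=-z-k_+y .
\label{eq:ell}
\end{equation}
The value of $\ell_-$ after a positive arc is $1/k_-$ times the value of $\ell_+$ before it. The same holds for a negative arc with the signs exchanged. Thus one revolution multiplies $\ell_+$ by $\lambda$. The return map has eigenvalues $\lambda^{\pm1}$, and the first ray is its unstable direction.

Let $\cN_\rho=\{s>0,\ |G|<\rho s^2\}$. These sets are forward invariant for crossing orbits and have bounded slices $s={\rm const}$. Fix $\rho_0$ so small that $\cN_{3\rho_0}$ meets $\Sigma$ only close to the two rays, and write $\cN=\cN_{\rho_0}$. For $\xi\in\cN_{3\rho_0}$, follow (\ref{eq:nf}) to an upward crossing and define the {\em phase}
\[
\Theta(\xi)=\frac{\log(c_*\ell_+)}{\log\lambda}\in\T,
\]
where the constant $c_*$ makes $c_*\ell_+=s$ on the first ray. The phase is constant along orbits. It is locally Lipschitz because crossings are transversal, and
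\begin{equation}
\Theta(\Lambda_R\xi)=\Theta(\xi)+\log R/\log\lambda .
\label{eq:scale}
\end{equation}
Elsewhere we set $\Theta=0$. For $X\in\R^n$ we abbreviate $\Theta(\xi(X))$ to $\Theta(X)$.

\section{Viable solutions}
\label{sec:VIABLE}

Let $\omega\ge0$. A continuous path $\gamma$ is an {\em $\omega$-path} of (\ref{eq:ode}) if there is a measurable function $\chi(t)\in[0,1]$, equal to $1$ when $x>0$ and to $0$ when $x<0$, such that for all $t'\le t$,
\[
\Big|\gamma(t)-\gamma(t')-\int_{t'}^t\big(\chi f^++(1-\chi)f^-\big)\Big|\le\omega,
\qquad x_+(t)-x_+(t')+\int_{t'}^t\chi y\ge-\omega .
\]
For noisy paths the second inequality will come from the positivity of local time. A $0$-path is a Filippov solution with
\begin{equation}
\chi y=(1-\chi)z\ge0\quad\text{for almost every time at which }x=0 .
\label{eq:viable}
\end{equation}
It spends no time in the repelling region, and we borrow the term {\em viable} from \cite{SiJe16}.

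On a compact time interval, a bounded sequence of $\omega_j$-paths with $\omega_j\to0$ has a subsequence that converges uniformly to a viable solution. This follows from the Arzel\`a--Ascoli argument and weak compactness of the functions $\chi$. The parameters may also converge along the sequence. We refer to this fact as {\em compactness}.

\begin{lemma}
\label{le:track}
Let $\alpha,\beta>0$. There exist $\omega_*,C>0$ with the following property. Let $\xi$ be a path on $[t_0,t_1]$, $t_0>0$, with $\xi(t_0)\in\cN$ and $s(t_0)/t_0\in[\frac12,2]$. Suppose that for each $R=2^jt_0<t_1$, $j\ge0$, the path $\Lambda_R^{-1}\xi(Rt)$, $1\le t\le\min(2,t_1/R)$, is an $\omega_j$-path of (\ref{eq:nf}) with $\omega_j\le\omega_*$. Then $\xi$ stays in $\cN_{2\rho_0}$ and
\[
{\rm dist}\big(\Theta(\xi(t_1)),\Theta(\xi(t_0))\big)\le C\sum_j\omega_j .
\]
\end{lemma}

\begin{proof}
Consider one rescaled piece that starts in $\cN$ with $s\in[\frac12,2]$, and the exact solution from the same point. We claim that they stay within $C\omega_j$ of each other. By compactness they are uniformly close if $\omega_*$ is small. Enclose the boundedly many crossings in short time windows. Outside the windows both paths follow the same smooth field, and Gronwall's inequality applies. In the window of an upward crossing, both fields have $\dot x\ge\kappa$. Both paths follow the lower field until one of them has $x\ge0$. At that moment both have $x\ge-C\omega_j$, so a time $O(\omega_j)$ later both have $x>0$ for the rest of the window. Downward crossings are the same. This proves the claim, and so $\Theta$ changes by $O(\omega_j)$.

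Over a full piece the exact solution multiplies $|G|/s^2$ by at most $\frac49$ and ends with $s/2\in[\frac34,\frac32]$. The starting conditions therefore hold for the next piece.
\end{proof}

For the normal form, part (ii) of the next lemma is in \cite{SiJe16}. The nonlinear invariant cone in three dimensions is constructed in \cite{GoTe18}.

\begin{lemma}
\label{le:viable}
Let $P$ have a funnel. For small $t_*>0$, the viable solutions on $[0,t_*]$ that start at $P$ are as follows.
\begin{enumerate}
\item[(i)] If $\alpha\beta<0$, the only one is the visible tangent trajectory.
\item[(ii)] If $\alpha,\beta>0$, they form a family of spirals $\gamma_\theta$, $\theta\in\T$, whose upward crossing times are asymptotic to $\lambda^{\theta-j}$ as $j\to\infty$. The map $(\theta,t)\mapsto\gamma_\theta(t)$ is continuous, it is injective for $t>0$, and $\Theta(\gamma_\theta(t))=\theta+O(t)$ uniformly in $\theta$.
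\end{enumerate}
The time $t_*$ is locally uniform in $P$. For (\ref{eq:nf}) it is arbitrary, by scaling.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a solution. Then $s=t+O(t^2)>0$. We first show that
\begin{equation}
y,z\ge0\quad\text{for almost every time at which }x=0 .
\label{eq:signs}
\end{equation}
If $x=0$ and $y<0$, then (\ref{eq:viable}) gives $\chi=0$ and $z=0$, so $\dot z=f^-z\ne0$. But $\dot z=0$ almost everywhere on $\{z=0\}$, so these times form a null set. The case $z<0$ is the same.

(i) By symmetry take $\alpha<0<\beta$. Then $\ddot x>0$ in $x>0$, so once $\gamma$ enters $x>0$ it stays there. Suppose that $x\le0$ on some $[0,t_1]$ with $t_1>0$. By (\ref{eq:signs}), at almost every time with $z<0$ we have $x<0$, and so $\dot z>0$. Hence $z\ge0$ on $[0,t_1]$. Since $\dot x=z$ in $x<0$, it follows that $x\equiv0$. Thus $y,z\ge0$, they are not both zero for $t>0$, and $\gamma$ follows $f^{\rm s}/(y+z)$. A quadratic Lyapunov function of $M$ is then non-increasing along $\gamma$. This forces $y=z=0$, a contradiction. So $\gamma$ is the orbit of $f^+$.

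(ii) By (\ref{eq:yz}), $By+Az=-\mu s<0$, and $A,B>0$. Hence (\ref{eq:signs}) shows that $x\ne0$ almost everywhere. Then $\dot G=O(t^2)$, so $G=O(t^3)$ and $\xi(\gamma(t))\in\cN$ for $0<t\le t_*$. All intersections with $\Sigma$ are therefore transversal crossings, separated by times comparable to $t$. They accumulate at $t=0$, because no arc can start at an invisible fold. So the upward crossings form a backward orbit of the return map that converges geometrically to $P$.

The return map is the composition of the two smooth fold involutions, and it fixes $\cT$. Its eigenvalues at $P$ are $\lambda$, $1/\lambda$, and $1$ with multiplicity $n-3$. By the strong unstable manifold theorem \cite{HiPu77}, the points with such backward orbits form a smooth curve tangent to the $\lambda$-direction. By \cite{St57} the curve has a coordinate $l=s+O(s^2)$ in which the map is $l\mapsto\lambda l$. Conversely, for each $\theta$ the arcs through the points $l=\lambda^{\theta-j}$ join up to give a viable solution $\gamma_\theta$, which passes these points at times $l+O(l^2)$.

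At these points $\Theta=\theta+O(l)$. Lemma \ref{le:track}, with $\omega_j=O(R)$, then gives $\Theta(\gamma_\theta(t))=\theta+O(t)$. Continuity follows from this estimate and compactness. Injectivity follows from backward uniqueness of crossing orbits.
\end{proof}

\section{Noise}
\label{sec:NOISE}

\subsection{The zero-noise limit}

Consider
\begin{equation}
dX^\ee=f(X^\ee)\,dt+\ee D(X^\ee)\,d{\bf W},\qquad X^\ee(0)=X_0,
\label{eq:sde}
\end{equation}
where ${\bf W}$ is an $n$-dimensional Brownian motion. The matrix $D$ is smooth and bounded with bounded derivatives, and $DD^{\sf T}$ is uniformly positive definite. There is a unique strong solution \cite{Ve81}.

Let $X_0$ flow into $P$, and regard $X^\ee$ as a random element of $C([0,t_P+t_*];\R^n)$. In the Teixeira case let $\Gamma_\theta$ be the orbit of $X_0$ continued by $\gamma_\theta$, and put
\[
\sigma=|D(P)^{\sf T}\nabla x(P)|,\qquad \delta=(\sigma\ee)^{2/3},\qquad \theta_\ee=\frac{\log\delta}{\log\lambda}.
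\]

\begin{theorem}
\label{th:limit}
Let $n\ge3$, and let $X_0$ flow into a two-fold $P$ with a funnel.
\begin{enumerate}
\item[(i)] If $P$ is visible-invisible, then as $\ee\to0$, $X^\ee$ converges in probability to the orbit of $X_0$ continued by the visible tangent trajectory.
\item[(ii)] If $P$ is a Teixeira singularity, there is a probability measure $\nu$ on $\T$, with full support and depending only on $(\alpha,\beta,m)$, such that for every bounded continuous function $H$ of the path,
\[
\E H(X^\ee)-\int_\T H(\Gamma_{\theta+\theta_\ee})\,\nu(d\theta)\to0\quad\text{as }\ee\to0 .
\]
\end{enumerate}
\end{theorem}

Thus the limit exists at a Teixeira singularity if and only if $\nu$ is uniform. Let
\[
F(\alpha,\beta,m)=\int_\T\re^{4\pi\ri\theta}\,\nu(d\theta).
\]
By a {\em parameter ray} we mean a set $\{(p\alpha,p\beta,m):p>0\}$ with $\alpha,\beta>0$.

\begin{theorem}
\label{th:nolimit}
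The zero set of $F$ is closed in $(0,\infty)^2\times(0,1)$ and meets each parameter ray only in isolated points. In particular it is nowhere dense and has measure zero. Outside this set the limit points of the law of $X^\ee$ form a circle, and the law of $X^\ee(t)$ fails to converge for every $t\in(t_P,t_P+t_*]$.
\end{theorem}

The family $a=d$ is a union of parameter rays, so non-convergence is also generic within the usual two-parameter normal form.

\begin{corollary}
\label{co:average}
Let $P$ be a Teixeira singularity with a funnel.
\begin{enumerate}
\item[(i)] As $\ee_0\to0$, the average of the law of $X^\ee$ with respect to $d\ee/(\ee|\log\ee_0|)$ on $[\ee_0,1]$ converges to the law of $\Gamma_\theta$ with $\theta$ uniform.
\end{enumerate}
Now let the initial point be random and independent of ${\bf W}$, with a density supported in a small neighbourhood of a point off $\Sigma$ that flows into $P$. Consider paths up to time $t_P+t_*/2$.
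\begin{enumerate}
\item[(ii)] If $n=3$ and $F\ne0$, the law of $X^\ee(t_P+t_*/2)$ does not converge. That is, the solution of the Fokker--Planck equation has no weak limit.
\item[(iii)] If $n\ge4$ and the function $\lambda$ on $\cT$ has non-zero derivative at $P$, the law of $X^\ee$ converges. In the limit the phase is uniform and independent of the initial point.
\end{enumerate}
\end{corollary}

By the formulas of It\^o and Tanaka, $X^\ee$ is an $\omega$-path with $\chi=\one_{x>0}$, where $\omega\to0$ in probability. So the laws are tight, and every limit point is carried by viable solutions. With Lemma \ref{le:viable} this proves Theorem \ref{th:limit}(i). In the Teixeira case it shows that every limit point is the law of $\Gamma_\Psi$ for some random phase $\Psi$. It remains to find this phase.

\subsection{A reduced process}

Let $\tau$ be a stopping time, let $0<R\le1$, and fix $L>0$. The same two formulas show that the {\em block} $\Lambda_R^{-1}\xi(X^\ee(\tau+Rt))$, $0\le t\le L$, is an $\omega$-path of the normal form with
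\begin{equation}
\omega\le C\big(\sup|X^\ee-P|+\ee^2/R\big)+\cM,\qquad
\P(\cM>r\mid\mathcal F_\tau)\le C\re^{-\kappa r^2(R/\delta)^3}.
\label{eq:block}
\end{equation}
The supremum is over the block. The term $\cM$ is the oscillation of the rescaled stochastic integrals, whose quadratic variations are $O(\ee^2/R^3)$.

Noise matters at $R=\delta$, which is the scaling of \cite{Si14}. At that scale we are led to the {\em reduced process}
\begin{equation}
dx=(-y\one_{x>0}+z\one_{x\le0})\,dt+dW,\qquad du=\one_{x>0}\,dt,\qquad dv=\one_{x\le0}\,dt,
\label{eq:red}
\end{equation}
where $W$ is a scalar Brownian motion. We choose the time origin so that $t=s$. The drift is a functional of the path of $x$ and is bounded on bounded time intervals. So by Girsanov's theorem (\ref{eq:red}) has a solution that is unique in law and strongly Markov. It satisfies $d\eta=-(\mu+1)w\,dt+dW$. It also satisfies (\ref{eq:block}) for all $R>0$, with $\omega=\cM$ and $\delta=1$.

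We use the following {\em identification argument} several times. Suppose a sequence of processes satisfies the integrated form of (\ref{eq:red}) with convergent parameters, tight initial values, and errors that vanish in probability. Allow $W$ to be replaced by continuous martingales whose quadratic variation rates are bounded and tend to $1$. Then the sequence is tight. In any limit the martingale is a Brownian motion, and (\ref{eq:red}) holds with some $\chi$ in place of $\one_{x>0}$, the two agreeing when $x\ne0$. By the occupation times formula, $x\ne0$ almost everywhere. So the limit is a reduced process.

From now on $\alpha,\beta>0$, and constants are locally uniform in $(\alpha,\beta,m)$.

\paragraph{Entrance.}
Let
\[
\cC_\rho=\{s<0,\ |\eta|\le\rho s^2,\ |x|\le\rho^2s^2,\ |w|\le2\rho|s|\},
\]
where $\rho$ is small and fixed. With $\kappa_0=\min(m,1-m)/4$, on $\cC_{2\rho}$ we have
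\begin{equation}
y,z\ge2\kappa_0|s|,\qquad \eta-x=w|s|(1+O(\rho)).
\label{eq:incone}
\end{equation}
The second relation shows that the constraint on $w$ is never active. By (\ref{eq:eta}), (\ref{eq:incone}) and $\mu>1$, the normal form points strictly into $\cC_\rho$ on the other faces.

By compactness there is therefore an $\omega_1>0$ with the following property. Every $\omega_1$-path of duration $\frac78$ that starts in $\cC_\rho$ at $s=-1$ stays in $\cC_{2\rho}$, and lies in $\cC_\rho$ while $-\frac12\le s\le-\frac14$. Divide $[-T,-S]$, where $T\ge2S\ge2$, into blocks whose endpoints have ratios in $[2,4]$, and sum the bounds (\ref{eq:block}). For a reduced process that starts in $\cC_\rho$ at time $-T$, this gives
\begin{equation}
\P\big(\xi\in\cC_{2\rho}\text{ on }[-T,-S],\ \xi(-S)\in\cC_\rho\big)\ge1-C\re^{-\kappa S^3}.
\label{eq:cone}
\end{equation}

The next lemma, proved in Appendix \ref{app:couple}, says that the starting point is forgotten.

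\begin{lemma}
\label{le:couple}
Let $T$ be large, and let $T'$ be a suitable fixed positive power of $T$. Any two reduced processes that start in $\cC_\rho$ at time $-T$ can be coupled so that, with probability at least $1-CT^{-\kappa}$, they satisfy $x=\tilde x$ and $|w-\tilde w|\le2/T'$ on $[0,T']$.
\end{lemma}

By (\ref{eq:cone}), the lemma also compares a start at time $-T$ with a start at any time before $-2T$. So as $T\to\infty$ the laws on $C([0,\infty);\R^3)$ converge, uniformly in the starting point, to a law $\P_*$. By the identification argument $\P_*$ is the law of a reduced process. Passing to the limit in the coupling, we may take one of the two processes in Lemma \ref{le:couple} to have law $\P_*$.

\paragraph{Exit.}
Fix $L>1$ and $\rho'>0$. For a process that starts in $\cC_\rho$ at any time $-T$, and hence also under $\P_*$,
\begin{equation}
\P\big(\Lambda_S^{-1}\xi(St),\ 1\le t\le L,\text{ is within }\rho'\text{ of a spiral of (\ref{eq:nf})}\big)\ge1-C\re^{-\kappa S^3}.
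\label{eq:spiral}
\end{equation}
Indeed, by compactness and Lemma \ref{le:viable} there is an $\omega_2>0$ such that the stated closeness holds for every $\omega_2$-path that starts in $\cC_\rho$ with $|s|\le2\omega_2$. If $T\ge2\omega_2S$, use (\ref{eq:cone}) to reach time $-\omega_2S$ in $\cC_\rho$. Then apply (\ref{eq:block}) to one block of scale $S$.

In particular $\xi(S)\in\cN$ with probability at least $1-C\re^{-\kappa S^3}$. The blocks of scale $2^jS$ satisfy $\sum_j\E\cM_j\le CS^{-3/2}$. So by Lemma \ref{le:track}, $\Theta_\infty=\lim_{t\to\infty}\Theta(\xi(t))$ exists almost surely, and
\begin{equation}
\E\big[{\rm dist}(\Theta_\infty,\Theta(\xi(S)))\mid\xi(S)\big]\le CS^{-3/2}\quad\text{on }\{\xi(S)\in\cN\}.
\label{eq:tail}
\end{equation}

We define {\em $\nu$ to be the law of $\Theta_\infty$ under $\P_*$}. Let $\phi$ be a Lipschitz function on $\T$. By Lemma \ref{le:couple}, (\ref{eq:spiral}) and (\ref{eq:tail}), every process that starts in $\cC_\rho$ at time $-T$ satisfies
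\begin{equation}
\Big|\E\phi(\Theta(\xi(T')))-\int\phi\,d\nu\Big|+\Big|\E\phi(\Theta_\infty)-\int\phi\,d\nu\Big|\le C_\phi T^{-\kappa}.
\label{eq:nu}
\end{equation}
For fixed $T$ and the start $x=w=0$, the law of $\xi(T')$ is continuous in the parameters, by the identification argument. So (\ref{eq:spiral}) and (\ref{eq:nu}) show that $\nu$ is weakly continuous in $(\alpha,\beta,m)$.

To see that $\nu$ has full support, note that given $\xi(0)$, the law of $x$ on $[0,S]$ is equivalent to Wiener measure. With positive probability, $\xi(0)$ lies in a fixed bounded set and $x$ follows the $x$-component of $\gamma_\theta$ on $[1,S]$ so closely that $\xi(S)=\gamma_\theta(S)+O(1)$. Then $\Theta(\xi(S))=\theta+O(1/S)$. Taking $S$ large and using (\ref{eq:tail}), $\nu$ charges every neighbourhood of $\theta$.

\subsection{Proof of Theorem \ref{th:limit}(ii)}

Take a sequence $\ee\to0$ along which $\theta_\ee\to\theta_0$ in $\T$ and $X^\ee\to\Gamma_\Psi$ in law. It suffices to show that $\Psi-\theta_0$ has law $\nu$. Fix a large $T$. We write $O_\P$ and $o_\P$ for bounds in probability as $\ee\to0$.

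\paragraph{Arrival.}
The orbit of $X_0$ is tangent to the weak direction. So it lies in the interior of $\cC_\rho$ at some time $t_1<t_P$ at which $R_0=|s|$ is as small as we please. Let $\tau$ be the first time after $t_1$ at which $s(X^\ee)=-T\delta$.

Repeat the proof of (\ref{eq:cone}), starting each block when $s$ first reaches the corresponding level. The blocks last at most $2R_0+o_\P(1)$ in total, so $|X^\ee-P|\le CR_0+o_\P(1)$ throughout. Also $\ee^2/R\le\ee^2/\delta\to0$. Hence, with probability at least $1-C\re^{-\kappa T^3}-o(1)$, the process stays in $\cC_{2\rho}$ on $[t_1,\tau]$ and lies in $\cC_\rho$ at time $\tau$. We work on this event.

\paragraph{Location.}
We claim that
\begin{equation}
|X^\ee(\tau)-P|=O_\P(\delta).
\label{eq:location}
\end{equation}
For $n=3$ this is immediate, because $\xi$ is a coordinate system.

For $n\ge4$, $\cT$ is a normally attracting manifold of equilibria of $f^{\rm s}$ on $\Sigma$. The map $\Pi$ that sends a point to the limit of its $f^{\rm s}$-orbit is therefore a submersion onto $\cT$, as smooth as we need \cite{Fe79}. It is defined on a neighbourhood in $\Sigma$ of the closed sliding orbit. Extend it smoothly off $\Sigma$. On $\Sigma$ we have $zf^+\Pi+yf^-\Pi=0$. So $f^+\Pi$ vanishes where $y=0$, and there is a smooth $K$ with $f^+\Pi=yK$ and $f^-\Pi=-zK$ on $\Sigma$. The function $\hat\Pi=\Pi+xK$ then satisfies
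\[
f^\pm\hat\Pi=O(|x|).
\]
By transversality, $X^\ee$ first meets $\Sigma$ within $O_\P(\ee)$ of the deterministic point. From then until $\tau$ the drift of $x$ points towards zero, so $\sup|x|=O_\P(\ee)$. It\^o's formula gives $\hat\Pi(X^\ee(\tau))=P+O_\P(\ee)$. Near $P$ we have $|X-\hat\Pi(X)|\le C|\xi(X)|$, and (\ref{eq:location}) follows.

Put $t_0=\tau+T\delta$. Since each $\Gamma_\theta$ visits $P$ only at time $t_P$, we have $t_0\to t_P$ in probability.

\paragraph{Matching.}
By (\ref{eq:location}) and the identification argument, along a subsequence $\Lambda_\delta^{-1}\xi(X^\ee(t_0+\delta t))$ converges in law to a reduced process that starts in $\cC_\rho$ at time $-T$. Let $\phi$ be Lipschitz. By (\ref{eq:scale}), (\ref{eq:spiral}) and (\ref{eq:nu}),
\[
\limsup\Big|\E\phi\big(\Theta(X^\ee(t_0+T'\delta))\big)-\int\phi(\theta+\theta_0)\,\nu(d\theta)\Big|\le C_\phi T^{-\kappa}.
\]

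Fix a small $t>0$. Apply Lemma \ref{le:track} between the times $t_0+T'\delta$ and $t_P+t$, with $t_0$ as the time origin. On the block of scale $R$, (\ref{eq:location}) gives $|X^\ee-P|\le CR+O_\P(\delta)$, uniformly over the $O(|\log\delta|)$ blocks. By (\ref{eq:block}),
\[
\sum_j\omega_j\le Ct+o_\P(1)+\sum_j\cM_j,\qquad \E\sum_j\cM_j\le CT'^{-3/2}.
\]
Finally, $\Theta(X^\ee(t_P+t))$ converges in law to $\Theta(\gamma_\Psi(t))=\Psi+O(t)$. Therefore
\[
\Big|\E\phi(\Psi)-\int\phi(\theta+\theta_0)\,\nu(d\theta)\Big|\le C_\phi(t+T^{-\kappa}).
\]
Letting $t\to0$ and $T\to\infty$ completes the proof. \qed

\subsection{The limiting distribution, $\nu$}

The following lemmas are proved in Appendices \ref{app:analytic} and \ref{app:limit}.

\begin{lemma}
\label{le:analytic}
The function $p\mapsto F(p\alpha,p\beta,m)$ is real-analytic on $(0,\infty)$.
\end{lemma}

\begin{lemma}
\label{le:limit}
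As $p\to0$ along a parameter ray, $\nu$ concentrates on $\{0,\frac12\}$. Hence $F\to1$.
\end{lemma}

The two phases in Lemma \ref{le:limit} correspond to a first long excursion into $x>0$ or into $x<0$.

\begin{proof}[Proof of Theorem \ref{th:nolimit}]
The function $F$ is continuous, and on each ray it is analytic and not identically zero. With Fubini's theorem this gives the statements about its zero set. If $F\ne0$, no rotation other than $0$ and possibly $\frac12$ preserves $\nu$. So the rotations of $\nu$ form a circle, and by Theorem \ref{th:limit} they correspond exactly to the limit points. By Lemma \ref{le:viable} there is a bounded continuous function $H$ on $\R^n$ with $H(\gamma_\theta(t-t_P))=\re^{4\pi\ri\theta}$. Then
\begin{equation}
\E H(X^\ee(t))=F\re^{4\pi\ri\theta_\ee}+o(1),
\label{eq:osc}
\end{equation}
which has no limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:average}]
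Part (i) holds because $\theta_\ee$ is an affine function of $\log\ee$.

In (ii), all initial points flow into the same two-fold. By Lemma \ref{le:viable}, one function $H$ serves in (\ref{eq:osc}) for all the arrival times involved. Now integrate (\ref{eq:osc}) over the initial point.

In (iii), the two-fold reached from $X_0$ is given by a submersion onto $\cT$. Hence $1/\log\lambda$, as a function of $X_0$, has non-zero gradient. By Theorem \ref{th:limit} and dominated convergence, $\E H(X^\ee)=\E\bar H(X_0,\theta_\ee)+o(1)$. Here $\bar H(X_0,\cdot)$ is the continuous function on $\T$ given by the integral in that theorem. Approximate it by its Fej\'er sums. Each non-constant term has the form
\[
\int g(X_0)\exp\Big(\frac{4\pi\ri k\log\ee}{3\log\lambda(X_0)}\Big)\,dX_0,\qquad g\in L^1,\quad k\ne0,
\]
and tends to zero by the Riemann--Lebesgue lemma. The constant term corresponds to a uniform phase for each $X_0$.
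\end{proof}

\section{Conclusions}
\label{sec:CONC}

At a two-fold with a funnel, noise excludes all motion along the repelling region. At a visible-invisible two-fold only one continuation remains. At a Teixeira singularity a circle of spirals remains, and noise chooses among them when the distance to the two-fold is of order $\ee^{2/3}$. The spirals keep a record of that scale. So the distribution of the choice makes one full turn each time $\ee$ is divided by $\lambda^{3/2}$. To predict it one must know the amplitude of the noise, however small that amplitude is.

Some questions remain. We have not shown that the set of parameters with uniform $\nu$ is empty. We also have no lower bound for $|F|$ at given parameters, so the results are compatible with a nearly flat histogram such as the one in \cite{SiJe16}. Hysteresis and time-delay, the other two perturbations of \cite{Si14}, have not been treated.

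\appendix

\section{Proof of Lemma \ref{le:couple}}
\label{app:couple}

Choose $\mu'\in(2,\mu+1)$, take $\rho$ correspondingly small, and let $T'=T^{(\mu'-2)/(\mu'+1)}$. We write $\Delta$ for the difference between the two processes. The coupling has three stages.

First, drive both processes by the same Brownian motion until time $-T'$, by gluing the two weak solutions along $W$. By (\ref{eq:cone}) we may assume that both stay in $\cC_{2\rho}$. Let
\[
\Xi(t)=\sup_{-T\le t'\le t}\Big(|W(t)-W(t')|-\kappa_0\int_{t'}^t|s|\,ds\Big).
\]
The maximum of a Brownian motion with negative drift is exponentially distributed, so $\E\Xi(t)\le C/|t|$. By (\ref{eq:incone}), and by looking back to the last zero of $x$ if there is one,
\[
|x(t)|\le\Xi(t)+\Big(|x(-T)|-\kappa_0\int_{-T}^t|s|\,ds\Big)_+ .
\]
The last term vanishes for $t\ge-T/2$, and the same holds for $\tilde x$.

The definition of $\eta$ gives $\Delta\eta-\Delta x=|t|(1+O(\rho))\Delta w$. Also $\frac d{dt}\Delta\eta=-(\mu+1)\Delta w$. So for $-T/2\le t\le-T'$,
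\[
\frac d{dt}|\Delta\eta|\le\frac{-\mu'|\Delta\eta|+C\Xi}{|t|},
\]
and therefore
\[
|\Delta\eta(-T')|\le CT^2\Big(\frac{T'}T\Big)^{\mu'}+C\int_{-T/2}^{-T'}\Big(\frac{T'}{|t|}\Big)^{\mu'}\frac{\Xi(t)}{|t|}\,dt .
\]
The right-hand side has expectation at most $C/T'$. Outside an event of probability $CT'^{-1/4}$, we thus have $|\Delta x|\le T'^{-3/4}$ and $|\Delta w|\le1/T'$ at time $-T'$.

Second, run the processes independently until $x=\tilde x$, for a time of at most $1/T'$. During this stage $|\Delta w|\le2/T'$ and $y+z>0$, so the drift is a non-increasing function of $x$. Hence $|\Delta x|$ has drift at most $C/T'$ and quadratic variation rate $2$. It fails to reach zero with probability at most $CT'^{-3/4}/T'^{-1/2}=CT'^{-1/4}$.

Third, start from the meeting time. If the two paths of $x$ coincide, then $\Delta w$ is constant and the two drifts differ by at most $C/T'$. The laws of $x$ and $\tilde x$ up to time $T'$ therefore have relative entropy at most $CT'\cdot T'^{-2}$. By Pinsker's inequality they can be coupled to coincide with probability at least $1-CT'^{-1/2}$. \qed

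\medskip
We record one more inequality for later use. In $\cC_{2\rho}$, (\ref{eq:incone}) and $\mu\ge1$ give $-2(\mu+1)\eta w\le(-3\eta^2+Cx^2)/|t|$. Also, $x$ times its drift is at most $-\kappa x^2/(\rho^2|t|)$. So for small $\rho$, with $I=\eta^2+x^2$,
\begin{equation}
dI\le\big(2-3I/|t|\big)\,dt+2(\eta+x)\,dW\quad\text{in }\cC_{2\rho}.
\label{eq:lyap}
\end{equation}
For this inequality $\rho$ can be kept fixed as $\alpha,\beta\to0$.

\section{Proof of Lemma \ref{le:analytic}}
\label{app:analytic}

Fix a parameter ray, parametrised so that the point of interest is $p=1$. We use an approximation argument of Bernstein's type. For each large integer $N$ we construct a holomorphic function $F_N$ on a disc about $p=1$, the disc being independent of $N$, such that
\begin{equation}
|F_N|\le\re^{CN}\text{ on the disc},\qquad |F_N-F|\le C\re^{-\kappa N}\text{ on its real diameter}.
\label{eq:bern}
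\end{equation}
This suffices. Apply the two-constants theorem to $F_{N+1}-F_N$ on each half-disc. Near $p=1$ the harmonic measure of the diameter is close to $1$, so these differences are exponentially small on a smaller disc. There $F_N$ converges to a holomorphic extension of $F$.

\subsection{Long excursions}

Let ${\bf e}$ be the standard Brownian excursion of unit length, and for $h>0$ put
\[
\psi(h)=2h\,\re^{-1/(24h)}\,\E\exp\Big(h^{-1/2}\int_0^1{\bf e}\Big).
\]
It is known that $\psi(h)\to1$ as $h\to0$ \cite{JaLo07}. We need more. There is a $\vartheta_0>0$ such that for each $J\ge1$ there is a holomorphic function $\psi_J$ on $|h|J<\vartheta_0$ with
\begin{equation}
|\psi_J(h)|\le C\re^{C|h|J^2},\qquad |\psi(h)-\psi_J(h)|\le C\re^{-\kappa J}\ \text{ for }0<hJ<\vartheta_0 .
\label{eq:psi}
\end{equation}

To prove this, note that $h^{-1/2}\int_0^1{\bf e}$ is distributed as $h$ times the area of an excursion of length $1/h$. That excursion is a three-dimensional Bessel bridge. Let $V,V'$ be independent three-dimensional Bessel processes from $0$. Relative to their law, the initial piece and the reversed final piece of the excursion, each of length $J$, have density
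\[
\tfrac12(2\pi)^{1/2}h^{-3/2}\,\frac{p^0_t(V_J,V'_J)}{V_JV'_J},\qquad t=\frac\varpi h,\quad \varpi=1-2hJ,
\]
where $p^0_t$ is the heat kernel killed at zero. If we ignore the killing of the middle piece, the expectation over that piece is a Gaussian integral, and $\psi$ becomes
\begin{multline*}
\psi_J(h)=\varpi^{-1/2}\,\E\Big[\frac1{V_JV'_J}\exp\Big(h\int_0^J(V+V')-\frac{h(V_J-V'_J)^2}{2\varpi}\\
+\frac{\varpi(V_J+V'_J)}2+\frac{\varpi^3-1}{24h}\Big)\Big].
\end{multline*}

Let $\vartheta=|h|J$, and let stars denote maxima over $[0,J]$. The exponent equals
\[
\tfrac12(V_J+V'_J)-\tfrac14J+O\big(\vartheta\,(J+(V_*^2+V_*'^2)/J)\big).
\]
For $k\in\{\frac14,\frac12\}$ and small $\vartheta$,
\begin{equation}
\E\big[V_J^{-1}\exp(kV_J+C\vartheta V_*^2/J)\big]\le C'\exp(k^2J/2+C'\vartheta J).
\label{eq:bessel}
\end{equation}
Indeed, $\re^{kV}/V\le2k\,\sinh(kV)/(kV)+1/V$. The quotient $\sinh(kV_J)/(kV_J)$ is the spherical average of an exponential of three-dimensional Brownian motion, so its contribution is bounded by a Cameron--Martin shift. The term $1/V_J$ is bounded by Cauchy--Schwarz. Taking $k=\frac12$ gives the first part of (\ref{eq:psi}), and shows that $\psi_J$ is holomorphic.

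For real $h$, the exponential weight turns the middle piece into a Brownian bridge from $V_J$ to $V'_J$ plus the parabola $h\tau(t-\tau)/2$. Write the bridge as a time-changed Brownian motion. To hit zero in its first half, a Brownian motion with drift $\varpi/4\ge\frac18$ must then fall by $V_J$. So the probability of killing is at most $\re^{-V_J/4}+\re^{-V'_J/4}$. By (\ref{eq:bessel}),
\[
|\psi-\psi_J|\le C\exp\big(-\tfrac J4+\tfrac J8+\tfrac J{32}+C\vartheta J\big),
\]
which completes the proof of (\ref{eq:psi}).

\subsection{One crossing}

Start (\ref{eq:red}) at $x=0$, $y=-R$, $z=\zeta R$, with $\zeta$ close to $k_+$. Put $q=R^{-3/2}$, and assume that $q^2J\le\vartheta$ for a small constant $\vartheta$. The path $\varphi(\tau)=Rx(\tau/R^2)$ is a Brownian motion with drift ${\sf b}=Y\one_{\varphi>0}+Z\one_{\varphi\le0}$, where
\[
Y=1-q^2(a\tau^++b\tau^-),\qquad Z=\zeta+q^2(c\tau^++d\tau^-),
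\]
and $\tau^\pm$ are the times that $\varphi$ has spent on the two sides of zero.

Call the crossing {\em regular} if a positive excursion begins at a rescaled time $\tau\le J$ and has unscaled length
\[
r=\frac{2R}a(Y+qg),\qquad |g|\le\sqrt J,
\]
with $Y$ evaluated at $\tau$. There is at most one such excursion, and it ends at
\begin{equation}
y'=R(Y+2qg),\qquad z'=R\Big(Z+\frac{2c}a(Y+qg)\Big).
\label{eq:step}
\end{equation}

The crossing is regular with probability at least $1-C\re^{-\kappa J}$. To see this, note that ${\sf b}\ge b_0$, for a constant $b_0>0$, up to a rescaled time $\kappa_1/q^2\ge2J$. So with the stated probability $\varphi>0$ on $[J,\kappa_1/q^2]$. The excursion in progress then has $r\ge\kappa_1R/2$. At unscaled time $t$ after its start, $x$ equals $RYt-at^2/2$ plus an increment of $W$. With the stated probability, $|W|$ is less than a small multiple of $\sqrt{RJ}$ on an interval of length $CR$. This forces $|g|\le\sqrt J$.

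Let $\E^W$ be expectation when $\varphi$ is a standard Brownian motion. Let $L$ be its local time at zero, and let $\cE_\tau=\exp(\int_0^\tau{\sf b}\,d\varphi-\frac12\int_0^\tau{\sf b}^2)$. For bounded $H$,
\begin{multline}
\E[H(y',z');\text{ regular}]=\E^W\int_0^J\cE_\tau\int_{-\sqrt J}^{\sqrt J}H(y',z')\,
\frac{(Y+qg)^{3/2}}{\sqrt{\pi a}}\\
\times\re^{-(Y+qg)g^2/a}\,\psi\Big(\frac{aq^2}{8(Y+qg)^3}\Big)\,dg\,dL_\tau .
\label{eq:kernel}
\end{multline}
This follows from Girsanov's theorem and the compensation formula for excursions \cite[Ch.~XII]{ReYo99}, as follows. Positive Brownian excursions with length in $dr$ occur at rate $\frac12(2\pi r^3)^{-1/2}dr$ per unit local time. Integrating by parts, the Girsanov factor of such an excursion is $\exp(a\cdot{\rm area}-\frac12\int_0^r(y+at)^2dt)$, where $y=-RY$. Its mean is
\[
\tfrac12a^2r^3\,\psi\big(1/(a^2r^3)\big)\,\re^{-r(y+ar/2)^2/2}.
\]
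Changing variable from $r$ to $g$, and dividing by $R$ for the scaling of local time, gives (\ref{eq:kernel}).

Downward crossings are described by the same formulas with $(y,z)$, $(a,b,c,d)$ and $(k_+,k_-)$ reversed in order.

\subsection{Complex parameters}

Replace $\psi$ by $\psi_J$ in (\ref{eq:kernel}), and allow $p$, $\log R$ and $\zeta$ to be complex. Write the new state as $z'=-R'$, $y'=\zeta'R'$. At $q=0$, (\ref{eq:step}) reads
\[
\zeta'=\frac1{-2c/a-\zeta},\qquad R'=\frac R{\zeta'} .
\]
This sends $k_+$ to $k_-$, and there $d\log\zeta'/d\log\zeta=1/\lambda<1$. For $|q|^2J\le\vartheta$ the corrections are $O(\sqrt\vartheta)$, uniformly in $\tau\le J$ and $|g|\le\sqrt J$.

Choose $\rho_1$ small, and then choose $\vartheta$ and the radius of the $p$-disc much smaller. With $k_\pm$ and $\lambda$ evaluated at $p=1$, the condition
\begin{equation}
|\log(\zeta/k_\pm)|\le\rho_1
\label{eq:domain}
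\end{equation}
then passes from each crossing to the next. Moreover $\log R$ changes by $O(1)$ per crossing, and $|R|$ grows by at least $\lambda^{1/2}$ per revolution. Suppose that initially $|q|^2J$ is at most a small multiple of $\vartheta$. Then at the $j$th crossing $|q|^2J\le\vartheta\lambda^{-\kappa j}$, for all values of the integration variables.

The complex kernel has total variation at most $C\exp(C|q|^2J^2)$. The integral in $g$ is controlled by (\ref{eq:psi}) and a Gaussian. For the integral in $\tau$, we may assume that ${\rm Re}\,{\sf b}\ge b_0$ and $|{\rm Im}\,{\sf b}|^2\le b_0^2/2$. Then $|\cE_\tau|$ is at most $\re^{b_0^2\tau/4}$ times the Girsanov density of the real drift ${\rm Re}\,{\sf b}$. Under that drift, apply the It\^o--Tanaka formula to $\re^{b_0^2\tau/4}\min(\re^{-b_0\varphi},\re^{-b_0\varphi/2})$. The drift terms are negative, so
\[
\E\int_0^J\re^{b_0^2\tau/4}\,dL_\tau\le4/b_0 .
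\]

Now compose $2J$ or $2J+1$ of these kernels, so as to finish at an upward crossing. Apply the result to
\[
\exp\Big(4\pi\ri\,\frac{\log R+\log(c_*(1-k_-\zeta))}{\log\lambda}\Big),
\]
where $c_*$, $k_-$ and $\lambda$ are the holomorphic functions of $p$ defined in \S\ref{sec:TWOFOLD}. For real data this function is $\re^{4\pi\ri\Theta}$. Call the result $U_J$. All integrands are holomorphic in $(p,\log R,\zeta)$ and have locally bounded $L^1$ norms, so $U_J$ is holomorphic. Multiplying the bounds on the kernels gives
\begin{equation}
|U_J|\le\re^{C(J+|\log R|)}.
\label{eq:Ubound}
\end{equation}

For real data, restricting to regular crossings and replacing $\psi$ by $\psi_J$ costs $C\re^{-\kappa J}$ per crossing in total variation. The final state lies in $\cN$ and has $s\ge\kappa\lambda^{J/2}$. So by the strong Markov property and (\ref{eq:tail}),
\begin{equation}
|U_J-\E\,\re^{4\pi\ri\Theta_\infty}|\le C\re^{-\kappa J}.
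\label{eq:Uerror}
\end{equation}

\subsection{The approach to the two-fold}

Let $T=\re^N$ and $S=N^{1/3}$. Start the reduced process at $x=w=0$ at time $-T$, and let $\tau$ be the first zero of $x$ after time $S$. Because $m$ is fixed, $u$, $v$ and $w$ are functionals of the path of $x$ that do not involve $p$. By (\ref{eq:yz}), the drift is affine in $p$, and the coefficient of $p$ is $O(|w|)$.

Let $\Omega_N$ be the set of paths for which
\begin{itemize}
\item $\tau\le C_1S$;
\item $u/v$ at time $\tau$ is within $\rho_2$ of the value of $r_1$ or $r_2$ at $p=1$;
\item $\int_{-T}^\tau w^2\,dt\le C_2N$.
\end{itemize}
Here $\rho_2$ is much smaller than $\rho_1$, and the $p$-disc is much smaller still. We claim that for real $p$ in the disc and large $C_1,C_2$,
\begin{equation}
\P(\Omega_N)\ge1-C\re^{-\kappa N}.
\label{eq:Omega}
\end{equation}

The first two conditions are covered by (\ref{eq:spiral}). By (\ref{eq:cone}) we may assume that the process stays in $\cC_{2\rho}$ on $[-T,-S]$. Then $\int_{-S}^\tau w^2\le CS^3=CN$, and on $[-T,-S]$ we have $w^2\le CI/t^2$. Let $\mathcal I=\int_{-T}^{-S}I/t^2\,dt$, stopped on exit from $\cC_{2\rho}$. Applying (\ref{eq:lyap}) to $I/|t|$ gives $2\mathcal I\le2\log T+\mathsf M$, where $\mathsf M$ is a martingale with $\langle\mathsf M\rangle\le8\mathcal I$. Hence
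\[
\mathcal I\le2N+\mathsf M-\langle\mathsf M\rangle/8 .
\]
By the exponential martingale inequality, $\mathcal I\le3N$ with probability at least $1-\re^{-N/4}$. This proves (\ref{eq:Omega}).

Let $J$ be the integer part of a small fixed multiple of $N$. On $\Omega_N$ the values of $y$ and $z$ at time $\tau$ are holomorphic in $p$. They satisfy (\ref{eq:domain}), with $|R|$ comparable to $S$ and $|q|^2J$ as small as required. Let $\cE^p$ be the Girsanov density on $[-T,\tau]$ relative to Wiener measure, and define
\[
F_N(p)=\E^W\big[\cE^p\,\one_{\Omega_N}\,U_J\big],
\]
with $U_J$ evaluated at the state at time $\tau$. On $\Omega_N$,
\[
|\cE^p|\le\cE^{{\rm Re}\,p}\exp\Big(C\int_{-T}^\tau w^2\Big)\le\cE^{{\rm Re}\,p}\,\re^{CN}.
\]
With (\ref{eq:Ubound}), this shows that $F_N$ is holomorphic and gives the first bound in (\ref{eq:bern}). The second follows from (\ref{eq:nu}), (\ref{eq:Uerror}) and (\ref{eq:Omega}). \qed

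\section{Proof of Lemma \ref{le:limit}}
\label{app:limit}

As $p\to0$ we have $b,c\to-1$ and $c_*\to1$. The quantities $a$, $d$ and $k_\pm$ are comparable to $p$, and $\lambda$ is comparable to $p^{-2}$.

\paragraph{Tightness.}
Start at $x=w=0$ at time $-T$. By (\ref{eq:lyap}), $I/t^2-2/|t|$ is a supermartingale until exit from $\cC_{2\rho}$. At an exit before time $-S$ we have $I/t^2\ge\kappa S^2$. Such an exit therefore has probability at most $CS^{-3}$, uniformly in $T$ and in small $p$. So the laws of $\xi(0)$ under $\P_*$ are tight as $p\to0$. By the identification argument, along a subsequence $\P_*$ converges to the law of a reduced process with $p=0$. Its drift is $v$ for $x>0$ and $-u$ for $x\le0$.

\paragraph{The process with $p=0$.}
At least one of $u,v$ tends to infinity. Consider the event that $u\to\infty$. If $v\le0$ for all time, the drift is eventually non-positive on both sides. Then $x$ is bounded above by $W$ plus a constant, so it spends an infinite time below zero. This makes $v\to\infty$, a contradiction. Thus $v$ is eventually bounded below by a positive number. Tanaka's formula gives
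\[
x_+(t)\ge x_+(0)+\int_0^tv\,du+\int_0^t\one_{x>0}\,dW ,
\]
and the last term is $o(u)$, so $x\to\infty$. Hence $v$ is eventually a positive constant, and $x/t$ converges to that constant. If instead $v\to\infty$, the mirror image of this holds.

\paragraph{The first long excursion.}
Fix $\varrho>0$. We can choose $K$, and then $S$ with $\re^{-S/(2K^2)}<\varrho$, such that with probability greater than $1-\varrho$ either
\begin{equation}
1/K<v(S)<K,\qquad S/K<x(S)<KS,
\label{eq:right}
\end{equation}
or the mirror image of this holds. These conditions are open, so the same is true for small $p$ in the subsequence.

Assume (\ref{eq:right}), and put $R_0=-y(S)=v(S)+o(1)$. Until its next zero,
\[
x(S+t)=x(S)+R_0t-at^2/2+W(S+t)-W(S).
\]
On $[0,R_0/a]$ the deterministic part is at least $S/K+R_0t/2$. So a zero occurs there with probability less than $\varrho$. On $[R_0/a,3R_0/a]$ the Brownian term is $O_\P(a^{-1/2})$. The next zero therefore occurs at $t=(2R_0/a)(1+o_\P(1))$. At that time $y>0$ and $\ell_-$ is comparable to $1/p$, with constants that depend on $K$. In the mirror case we obtain a zero with $z>0$ and $\ell_+$ comparable to $1/p$.

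\paragraph{Later excursions.}
Suppose that $x=0$, $y=-R$ and $z\ge0$, with $R$ large. We claim that, uniformly in small $p$ and with probability at least $1-CR^{-1/4}$, the process reaches at a stopping time a state with
\begin{equation}
x'=0,\qquad y'=R+O(1),\qquad z'=z+\frac{2c}a\big(R+O(1)\big).
\label{eq:uniform}
\end{equation}
For a time $1/R$ the drift is at least $-1$. So within this time $x$ reaches $R^{-3/4}$, except with probability $CR^{-1/4}$. Meanwhile $y$ and $z$ change by $O(1/R)$. From then until its next zero,
\[
x=R^{-3/4}+\big(R+O(1/R)\big)t-at^2/2+W(t),
\]
with a new Brownian motion $W$. A zero in $[0,R/a]$ has probability at most $\exp(-2R^{1/4}/3)$. Also $|W|\le R/a$ on $[0,3R/a]$, except with probability $Ca/R$. Outside these events the next zero satisfies $at/2=R+O(1)$, which proves (\ref{eq:uniform}).

By (\ref{eq:ell}) and $k_++1/k_-=-2c/a$, (\ref{eq:uniform}) gives
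\[
\ell_-'=\frac{\ell_++O(1)}{k_-},\qquad y'>0 .
\]
Also $R\ge\ell_+$. The mirror statements hold for downward crossings. We can therefore iterate, starting from a value of $\ell_\pm$ that is comparable to $1/p$. The successive values grow geometrically, so the failure probabilities and the relative errors both sum to $o(1)$.

At the upward crossings, $c_*\ell_+$ is then comparable to $\lambda^j$ in case (\ref{eq:right}) and to $\lambda^{j+1/2}$ in the mirror case. Here $j$ runs through the integers, and the constants depend on $K$ but not on $j$ or $p$. Hence, with probability at least $1-2\varrho-o(1)$, $\Theta_\infty$ lies within $C_K/\log\lambda$ of $0$ or $\frac12$. Since $\lambda\to\infty$ and $\varrho$ is arbitrary, the lemma follows. \qed

\end{document}
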